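# Derivative-free discretizations of the nonlinear filter: higher order, unbounded coefficients and pathwise rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisan and Ortiz-Latorre constructed, for every $m$, a time discretization of the nonlinear filter with error $O(\delta^m)$ under a boundedness and smoothness hypothesis H($m$). We construct a discretization with error $O(\delta^{m+1/2})$ under the same hypothesis, in every $L^p$ and on every partition. Its weights are positive and explicit. They depend on the signal only through the values of the sensor function at finitely many times. We also remove the boundedness assumptions, so that the Kalman–Bucy model and polynomial sensors are covered at every order. For bounded coefficients, the approximations converge at high order for every continuous observation path and are locally Lipschitz in the supremum norm, uniformly in the partition.

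## 1. Setting and previous results

The signal $X$ in $\mathbb R^d$ and the observation $Y$ in $\mathbb R^{d'}$ satisfy, on $[0,T]$,

$$dX_t=f(X_t)\,dt+\sigma(X_t)\,dV_t,\qquad dY_t=h(X_t)\,dt+dV'_t,\qquad Y_0=0.$$

Here $V,V'$ are Brownian motions and $X_0,V,V'$ are independent.

We work with the usual reference probability $\mathbb Q$, realized as a product measure. The first factor carries $(X_0,V)$, which we call *the signal*. On the second factor, $Y$ is a standard Brownian motion. Integration over the two factors is denoted by $E_X$ and $E_Y$. For a bounded function $g$ of time, which may depend on the signal but not on $Y$, put

$$\mathcal E_I(g)=\exp\Big(\int_I g\cdot dY-\tfrac12\int_I|g|^2dt\Big),\qquad\text{so that } E_Y\mathcal E_I(g)=1 .$$

The physical probability is $\mathbb P=Z\,\mathbb Q$, where $Z=\mathcal E_{[0,T]}(h(X))$. The unnormalized and normalized filters are

$$\rho(\varphi)=E_X[\varphi(X_T)Z],\qquad \pi(\varphi)=\rho(\varphi)/\rho(1)=E_{\mathbb P}[\varphi(X_T)\mid Y].$$

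For a partition $\tau=\{0=t_0<\dots<t_n=T\}$ write $I_j=[t_j,t_{j+1}]$, $\delta_j=|I_j|$, $\delta=\max\delta_j$ and $\mathcal E_j=\mathcal E_{I_j}$. Let $C_P^k$ be the class of $C^k$ functions whose derivatives of orders $0,\dots,k$ have polynomial growth.

To my knowledge, the best previous results are the following.

**Order one.** Picard [1] replaced $Z_j=\mathcal E_j(h(X))$ by $L_j=\mathcal E_j(h(X_{t_j}))$ and proved order one. Tanaka [2] extended this to all $L^p$ and to measurable $\varphi$, assuming uniform bounds on all moments of the likelihoods. Leading error terms of Euler- and Picard-type schemes are studied in [3, 4].

**Order $m$.** Crisan and Ortiz-Latorre [5] assume:

> **H($m$).** The functions $f,\sigma,h$ are bounded, with bounded continuous derivatives up to orders $\max(2,2m-1)$, $2m$, $2m+1$ respectively. Moreover $\varphi\in C_P^{m+1}$, and $X_0$ has all moments.

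For sufficiently fine partitions with $\delta\le C\min_j\delta_j$, their $m$-th scheme satisfies

$$\|\rho(\varphi)-\rho^{\tau,m}(\varphi)\|_{L^2(\mathbb Q)}+\|\pi(\varphi)-\pi^{\tau,m}(\varphi)\|_{L^1(\mathbb P)}\le C\delta^m. \tag{1}$$

The higher-order weights contain derivatives of $f,\sigma,h$, and $dY$-integrals of iterated Itô integrals of $V$.

**Pathwise theory.** Crisan, Lobbe and Ortiz-Latorre [6] showed that, for each fixed partition, these approximations are locally Lipschitz in the observation path. They asked for a pathwise rate. They expected it to be no better than $\frac12-\varepsilon$, and expected that pathwise approximations of high order would not be continuous in the supremum norm.

## 2. The scheme and the new results

Fix an integer $q\ge1$, and let $\Sigma_k=\{0\le v_1\le\dots\le v_k\le1\}$. Define a finite signed measure $\mu$ on $\Sigma_q$ by

$$\int g\,d\mu=\sum_{k=1}^q\ \sum_{\substack{n_1+\dots+n_k=q\\ n_i\ge1}}\frac{(-1)^{q-k}q^k}{n_1\cdots n_k}\int_{\Sigma_k}g(\underbrace{v_1,\dots,v_1}_{n_1},\dots,\underbrace{v_k,\dots,v_k}_{n_k})\,dv. \tag{2}$$

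For $s\in\Sigma_q$ let $N_s(v)=\#\{a:s_a\le v\}$. For $H=(H_0,\dots,H_q)\in(\mathbb R^{d'})^{q+1}$ set

$$w_j(H)=\int\mathcal E_j\big(t\mapsto H_{N_s((t-t_j)/\delta_j)}\big)\,\mu(ds).$$

Thus $w_j(H)$ averages the likelihoods of step functions that run through the values $H_0,\dots,H_q$, possibly skipping some.

Write $\hat Y_t=(t,Y_t)$, $\hat h=(-\frac12|h|^2,h)$ and $\hat H_a=(-\frac12|H_a|^2,H_a)$. Summation by parts gives

$$w_j(H)=\mathcal E_j(H_0)\int\exp\Big(\sum_{a=1}^q(\hat H_a-\hat H_{a-1})\cdot(\hat Y_{t_{j+1}}-\hat Y_{t_j+\delta_js_a})\Big)\mu(ds), \tag{3}$$

which is defined for every continuous observation path.

On step $j$, take the samples $H_a=h(X_{t_j+a\delta_j/q})$. Let $H'_a$ be the point nearest to $H_a$ in the closed unit ball around $H_0$. Define

$$W_j=w_j(H),\qquad W_j'=w_j(H'),\qquad \widehat W_j=\max(W'_j,\,L_j/2),\qquad \widehat W=\prod_j\widehat W_j,$$

$$\rho^\tau(\varphi)=E_X[\varphi(X_T)\widehat W],\qquad \pi^\tau(\varphi)=\rho^\tau(\varphi)/\rho^\tau(1).$$

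The projection and the maximum are safeguards that are rarely active. They ensure integrability and positivity. In particular, $\pi^\tau$ is a probability measure.

For $q=1$ the scheme uses the signal only at the partition points:

$$W_j=\frac1{\delta_j}\int_{I_j}\exp\Big(\hat h(X_{t_j})\cdot(\hat Y_t-\hat Y_{t_j})+\hat h(X_{t_{j+1}})\cdot(\hat Y_{t_{j+1}}-\hat Y_t)\Big)dt.$$

For general $q$, variation of constants shows that $w_j(H)=p_q(t_{j+1})$, where $p_0,\dots,p_q$ solve the triangular system

$$dp_a=p_aH_a\cdot dY+\frac q{\delta_j}\sum_{b<a}\frac{(-1)^{a-b-1}}{a-b}\,p_b\,dt,\qquad p_a(t_j)=\mathbf 1_{\{a=0\}}.$$

For $r\in\{\frac32,2,\frac52,3,\dots\}$ put $\ell=\lfloor r\rfloor$. Our hypothesis is:

> **A($r$).** The functions $f,\sigma$ are globally Lipschitz and belong to $C_P^{2r-2}$. Moreover $h\in C_P^{2r}$, $\varphi\in C_P^{\ell}$, and $X_0$ has all moments.

**Theorem 1.** *Assume* A($r$) *and $q\ge r-1$. For each $p\in[1,\infty)$ there is a constant $C$ such that the following hold for every partition.*

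*(a) We have*

$$\|\rho(\varphi)-\rho^\tau(\varphi)\|_{L^1(\mathbb Q)}\le C\delta^r,\qquad \big\|1\wedge|\pi(\varphi)-\pi^\tau(\varphi)|\big\|_{L^p(\mathbb P)}\le C\delta^r.$$

*(b) If $h$ is bounded, then $\|\rho(\varphi)-\rho^\tau(\varphi)\|_{L^p(\mathbb Q)}\le C\delta^r$.*

*(c) If $\varphi$ is bounded, or $h$ is bounded, or $E_X\exp(|X_T|^\kappa)<\infty$ for some $\kappa>0$, then*

$$\|\pi(\varphi)-\pi^\tau(\varphi)\|_{L^p(\mathbb P)}\le C\delta^r.$$

The last condition in (c) holds when $\sigma$ is bounded and $X_0$ is Gaussian. So (c) covers the conditional moments in the Kalman–Bucy model and in the cubic sensor problem, on any finite horizon.

Since H($m$) implies A($m+\frac12$), we obtain a direct improvement of (1).

**Corollary 2.** *Under* H($m$)*, the scheme with $q=m$ satisfies, for every $p<\infty$ and every partition,*

$$\|\rho(\varphi)-\rho^\tau(\varphi)\|_{L^p(\mathbb Q)}+\|\pi(\varphi)-\pi^\tau(\varphi)\|_{L^p(\mathbb P)}\le C\delta^{m+1/2}.$$

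Next let $y$ be a continuous path with $y_0=0$ and modulus of continuity $\omega_y$. Let $\pi_y$ be Clark's robust filter [7], obtained by defining $\log Z=\int\hat h(X)\cdot d\hat y$ through integration by parts. Let $\pi_y^\tau$ be our approximation evaluated at $y$.

**Theorem 3.** *Assume* A($r$) *and $q\ge r-1$. Assume also that $f,\sigma,h,\nabla h,\nabla^2h$ are bounded. For each $R$ there is a constant $C$ such that, for every partition and all $\|y\|_\infty,\|y'\|_\infty\le R$,*

$$|\pi_y(\varphi)-\pi^\tau_y(\varphi)|\le C\delta^{r-1}\big(\delta+\omega_y(\delta)\big),\qquad \|\pi_y^\tau-\pi_{y'}^\tau\|_{TV}\le C\|y-y'\|_\infty .$$

Thus arbitrarily high pathwise order is compatible with continuity in the supremum norm, in any observation dimension.

For smooth data, Theorem 1 gives order $q+1$. No one-step rule that sees the model only through $q+1$ sensor values can do better.

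**Proposition 4.** *Let $T=d=d'=1$ and $X_t=t$, and take the uniform partition with $n$ steps. Let $\mathcal K$ be the set of polynomials of degree at most $q+1$ with coefficients bounded in modulus by $1+2^{q+1}$. Choose any nodes $t_{j,0},\dots,t_{j,q}\in I_j$ and any measurable functions $\psi_j$, all independent of $h$. Then*

$$\sup_{h\in\mathcal K}\Big\|\rho(1)-\prod_j\psi_j\big(h(t_{j,0}),\dots,h(t_{j,q});(Y_t-Y_{t_j})_{t\in I_j}\big)\Big\|_{L^2(\mathbb Q)}\ge c_q\,n^{-(q+1)},$$

*where $c_q>0$ depends only on $q$.*

Only the values of $h$ on $[0,1]$ matter here. Hence Theorem 1(b), applied after a smooth cutoff, gives a matching upper bound.

**Scope.** The results concern the new scheme, not the scheme of [5]. As in [5], we use the observation path within each step and do not discretize the law of the signal. We do not recover Tanaka's order-one result for merely measurable $\varphi$.

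The proof of Theorem 1 has three parts. The measure $\mu$ cancels the first terms of a commutator expansion of the one-step error. The remainder is written as an expectation along the original signal path. The remainders are then summed as a backward martingale, conditionally on the signal. Carrying out this last step under $\mathbb P$ avoids higher moments of $Z$.

The expansion combines the gauge transformation of robust filtering [7] with commutator arguments familiar from splitting methods [8]. The measure $\mu$ is formally the Blackwell–MacQueen urn [9] with parameter $-q$. The link between urns with a negative parameter and Lagrange interpolation goes back to Stancu [10].

## 3. The cancellation property

For $s\in\Sigma_q$, define $\eta_s(v)=s_a$ for $v\in(\frac{a-1}q,\frac aq]$.

**Lemma 5.** *The measure $\mu$ has total mass one. For $1\le k\le q$ and continuous $g$ on $\Sigma_k$,*

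$$\int\mu(ds)\int_{\Sigma_k}g(\eta_s(v_1),\dots,\eta_s(v_k))\,dv=\int_{\Sigma_k}g(v)\,dv .$$

*Proof.* Split $[0,1]$ into finitely many intervals of lengths $x_i$. Let $a_i(s)$ count the coordinates of $s$ in the $i$-th interval. The coefficient in (2) equals $\prod_l q(-1)^{n_l-1}/n_l$, and the ordered $k$-tuples in an interval of length $x$ have volume $x^k/k!$. Hence, for $\sum a_i=q$,

$$\mu\{a(s)=a\}=\prod_i[z^{a_i}]\exp\big(qx_i\log(1+z)\big)=\prod_i\binom{qx_i}{a_i}.$$

Let $b$ be a multi-index with $|b|\le q$. The identity $\binom ab\binom xa=\binom xb\binom{x-b}{a-b}$ and Vandermonde's formula give

$$\int\prod_i\binom{a_i(s)}{b_i}\mu(ds)=\binom{q-|b|}{q-|b|}\prod_i\binom{qx_i}{b_i}=\prod_i\binom{qx_i}{b_i}.$$

These products span the polynomials of degree at most $q$. So $\int\Pi(a(s))\,\mu(ds)=\Pi(qx)$ for every such polynomial $\Pi$. In particular, the total mass is one.

Let $\lambda_s$ be the empirical measure of $s_1,\dots,s_q$. We have shown that $\int\lambda_s^{\otimes k}\mu(ds)$ agrees with Lebesgue measure on products of intervals. The two measures are therefore equal. Now extend $g$ symmetrically to $[0,1]^k$. Since $\eta_s$ is nondecreasing and maps Lebesgue measure to $\lambda_s$, the inner integral in the statement equals $\frac1{k!}\int g\,d\lambda_s^{\otimes k}$. The claim follows. ∎

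## 4. Preliminaries

Constants $C$ may depend on $q,r,T$, the dimensions, the exponents in use, and the Lipschitz, growth and moment bounds in A($r$). They depend on further bounds only when the statement being proved assumes those bounds. They never depend on $\tau$ or $j$. Estimates containing $N$ hold for every $N\ge1$. We write $\widehat W_{<j}=\prod_{i<j}\widehat W_i$, $Z_{>j}=\prod_{i>j}Z_i$, and so on.

### 4.1 Estimates for the weights

For a bounded function $b$ of time, depending only on the signal, define the conditional norm

$$[\xi]_{p,b}=\big(E_Y[\mathcal E_{[0,T]}(b)|\xi|^p]\big)^{1/p}.$$

Under this tilted law, $Y$ is a Brownian motion with drift $b$, and it has independent increments. Suppose $|g-b|\le K$ on $I_j$. Then $\mathcal E_j(g)/\mathcal E_j(b)$ is lognormal with mean one, and its logarithm has variance at most $K^2\delta_j$. Hence

$$[\mathcal E_j(g)/\mathcal E_j(b)-1]_{p,b}\le C_K\delta_j^{1/2}. \tag{4}$$

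Since $\mu$ has mass one, (4) also holds with $w_j(H)$ in place of $\mathcal E_j(g)$, provided every $H_a$ is within $K$ of $b$ on $I_j$. It then holds for $\widehat W_j$ too. Indeed, $H_a'$ lies on the segment from $H_0$ to $H_a$, and $|\max(x,x'/2)-1|\le|x-1|+|x'-1|$.

Let $\Omega_j$ be the event that $|h(X_s)-h(X_t)|\le1$ for all $s,t\in I_j$. Let $o_j=\sup_{s,t\in I_j}|\hat Y_t-\hat Y_s|$. The usual moment bounds for the increments of $X$, together with Markov's inequality, give

$$\mathbb Q(\Omega_j^c)\le C\delta_j^N,\qquad \|o_j\|_{L^p(\mathbb Q)}+\|o_j\|_{L^p(\mathbb P)}\le C\delta_j^{1/2}. \tag{5}$$

**Lemma 6.**

1. *For every signal path, $\bar w_j:=E_Y\widehat W_j$ lies in $[1,1+C\delta_j]$.*
2. *We have $\big\|E_Y|W_j-\widehat W_j|\big\|_{p}\le C\delta_j^N$.*
3. *If $h$ is bounded, then $E_Y\widehat W_j^{\,p}\le1+C\delta_j$ for each real $p$, and $\|W_j-\widehat W_j\|_{L^p(\mathbb Q)}\le C\delta_j^N$ for each $p\ge1$.*

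*Proof.* We have $E_YW_j'=1$. Apply (4) with $b=H_0$ and $K=1$, and use $(\frac12-x)^+\le C|x-1|^{2N}$. This gives

$$0\le E_Y(\widehat W_j-W_j')=E_Y\big[L_j(\tfrac12-W'_j/L_j)^+\big]\le C\delta_j^N,$$

which proves part 1. Also $E_Y|W_j-W_j'|\le2\|\mu\|_{TV}\mathbf 1_{\Omega_j^c}$, so (5) gives part 2.

Let $h$ be bounded. By (4) with $b=0$, and since $\widehat W_j\ge L_j/2$, all positive and negative $E_Y$-moments of $\widehat W_j$ are bounded. For $x>0$,

$$x^p\le1+p(x-1)+C(x-1)^2(1+x^{p-2}).$$

Part 1, (4) and Cauchy–Schwarz now give the first claim of part 3. Finally, $W_j-\widehat W_j$ is bounded in every $L^p(\mathbb Q)$ and is $O(\delta_j^N)$ in $L^1(\mathbb Q)$ for every $N$. Interpolation gives the second claim. ∎

### 4.2 Reduction to smooth data

Call the data *smooth* if $f,\sigma$ have bounded derivatives of every positive order, $h\in C_c^\infty$, and $\varphi\in C_P^\infty$. It suffices to prove Theorem 1(a),(b) and the first estimate of Theorem 3 for smooth data, with constants as specified above.

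To see this, mollify $f,\sigma,h,\varphi$ at scale $1/k$, and multiply the mollified $h$ by a cutoff $\chi(x/k)$. The assumed bounds hold uniformly in $k$. The corresponding signals $X^k$ converge to $X$ uniformly on $[0,T]$, in every $L^p$ and, along a subsequence, almost surely.

Fix the partition. If $g_k\to g$ uniformly, then $E_Y|\mathcal E_I(g_k)-\mathcal E_I(g)|\to0$. Hence $E_Y|Z^k-Z|$ and $E_Y|\widehat W^k-\widehat W|$ tend to zero almost surely. They are bounded, by Lemma 6(1). So the unnormalized filters and their approximations converge in $L^1(\mathbb Q)$. Fatou's lemma transfers the estimates, since $E_{\mathbb P}\xi=E_{\mathbb Q}[\rho(1)\xi]$ for functions $\xi\ge0$ of $Y$.

In Theorem 3 the path $y$ is fixed. The Itô coefficients of $\hat h^k(X^k)$ are uniformly bounded and converge to those of $\hat h(X)$. Thus $Z^k\to Z$ and $\widehat W^k\to\widehat W$ in every $L^p$ of the signal, which suffices.

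### 4.3 Flows

For smooth data, let $X_{s,t}(x)$ be the smooth stochastic flow [11, Chapter 4]. Let $P_t$ be its semigroup and $A$ its generator. The semigroup preserves $C_P^\infty$. For $|\gamma|\le\ell$,

$$\Big\|\sup_{s\le v\le t}|\partial^\gamma(X_{s,v}(x)-x)|\Big\|_p\le C(t-s)^{1/2}(1+|x|)^C. \tag{6}$$

The constant uses only A($r$). Indeed, for $\gamma\ne0$ the derivative $\partial^\gamma X$ solves a linear equation with bounded coefficients $\nabla f,\nabla\sigma$. Its forcing terms are polynomials in lower derivatives of the flow and in derivatives of $f,\sigma$ of order at most $\ell\le2r-2$. So (6) follows by induction from the Burkholder–Davis–Gundy and Gronwall inequalities.

For fixed $y$, integrals of signal semimartingales against $d\hat y$ are defined by integration by parts. We use jointly measurable versions, which agree $\mathbb Q$-almost surely with the Itô integrals when $y=Y$ (see [7]).

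## 5. Representation of the error

In this section the data are smooth. Put $Ju=(\partial^\gamma u)_{|\gamma|\le\ell}$ and $\iota=2(r-\ell)\in\{0,1\}$. Let $E_{j,x}$ denote expectation over the signal started from $x$ at time $t_j$.

**Lemma 7.** *For each $j$ there is a random vector $S_j$ such that, for all $x$, all continuous $y$ and all $u\in C_P^\infty$,*

$$E_{j,x}[(Z_j-W_j)u(X_{t_{j+1}})]=E_{j,x}[S_j\cdot Ju(X_{t_{j+1}})]. \tag{7}$$

*It has the form*

$$S_j=\delta_j^\ell\int\zeta_\theta\,\big(\mathcal E_j(g_\theta)K_\theta-\iota L_jK'_\theta\big)\,\nu(d\theta), \tag{8}$$

*where $\nu$ is a fixed finite signed measure on a parameter space. When $x=X_{t_j}$, the following hold uniformly in $\theta$.*

1. *The factor $\zeta_\theta$ is a product of between $1$ and $2\ell$ coordinates of increments of $\hat y$ within $I_j$.*
2. *The function $g_\theta$ depends only on the signal up to time $t_{j+1}$, and takes values in $\{h(X_t):t\in I_j\}$.*
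3. *The vectors $K_\theta,K'_\theta$ depend only on the signal up to time $t_{j+1}$, and $\|K_\theta\|_p+\|K'_\theta\|_p\le C$. If $\iota=1$, then also $\|K_\theta-K'_\theta\|_p\le C\delta_j^{1/2}$.*

*Proof.* Shift time so that $I_j=[0,\delta_j]$.

**Step 1: a common form for the two weights.** Let $\eta$ be either the identity of $[0,1]$ or one of the maps $\eta_s$. Set

$$z^\eta(t)=\hat y_{\delta_j}-\hat y_{\delta_j\eta(t/\delta_j)},\qquad M_t^\eta=\exp\int_0^tz^\eta(v)\cdot d\hat h(X_v).$$

Integration by parts, or summation by parts as in (3), gives

$$L_jM_t^\eta=\mathcal E_j\big(v\mapsto h(X_{\vartheta(v)\wedge t})\big). \tag{9}$$

Here $\vartheta(v)=v$ when $\eta$ is the identity, and $\vartheta(v)=\delta_jN_s(v/\delta_j)/q$ when $\eta=\eta_s$. Let $\nu_0$ be the unit mass at the identity minus the image of $\mu$ under $s\mapsto\eta_s$. Then

$$Z_j-W_j=L_j\int M^\eta_{\delta_j}\,\nu_0(d\eta). \tag{10}$$

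Note that $L_j$ is a constant under $E_{j,x}$.

**Step 2: the expansion.** For $z\in\mathbb R^{1+d'}$, let

$$A_zu=Au+\big(\sigma\sigma^{\mathsf T}\nabla(z\cdot\hat h)\big)\cdot\nabla u+\big(z\cdot A\hat h+\tfrac12|\sigma^{\mathsf T}\nabla(z\cdot\hat h)|^2\big)u.$$

For a differential operator $D$ with coefficients in $C_P^\infty$, put

$$\mathcal L_zD=A_zD-DA,\qquad \Phi^\eta_t(D)=E_{j,x}\big[M_t^\eta\,(DP_{\delta_j-t}u)(X_t)\big].$$

Itô's formula and the Kolmogorov equation give

$$\Phi_t^\eta(D)=\Phi_0(D)+\int_0^t\Phi_v^\eta(\mathcal L_{z^\eta(v)}D)\,dv .$$

The local martingale term is a true martingale because the data are smooth. The quantity $\Phi_0(D)=(DP_{\delta_j}u)(x)$ does not depend on $\eta$.

Write $D_k(z_1,\dots,z_k)=\mathcal L_{z_1}\cdots\mathcal L_{z_k}\mathrm{Id}$. For $v\in\Sigma_k$, let $D_k^\eta(v)$ be this operator evaluated at $z_i=z^\eta(\delta_jv_i)$. Iterating the last identity yields

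$$E_{j,x}[M_{\delta_j}^\eta u(X_{\delta_j})]=\sum_{k=0}^{\ell-1}\delta_j^k\int_{\Sigma_k}\Phi_0(D_k^\eta(v))\,dv+\delta_j^\ell\int_{\Sigma_\ell}\Phi^\eta_{\delta_jv_1}(D^\eta_\ell(v))\,dv .$$

Now $\Phi_0(D_k^\eta(v))$ is a fixed continuous function of $(\eta(v_1),\dots,\eta(v_k))$. By Lemma 5, its integral against $dv\,\nu_0(d\eta)$ vanishes for $0\le k\le q$. The assumption $q\ge r-1$ means that $q\ge\ell-1+\iota$. By (10), the left side of (7) therefore equals

$$L_j\delta_j^\ell\int\nu_0(d\eta)\int_{\Sigma_\ell}\Big(\Phi^\eta_{\delta_jv_1}(D_\ell^\eta(v))-\iota\,\Phi_0(D_\ell^\eta(v))\Big)dv. \tag{11}$$

**Step 3: counting derivatives.** We claim that, for $k\ge1$, the operator $D_k$ has order at most $k$. We also claim that its coefficients are polynomials in the $z_i$, in derivatives of $\hat h$ of order at most $2k$, and in derivatives of $f,\sigma$ of order at most $2k-2$.

This holds for $D_1=A_z-A$. For the induction step, write

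$$\mathcal L_zD_k=[A,D_k]+(A_z-A)D_k.$$

Both terms have order at most $k+1$. The coefficients of $D_k$ are differentiated at most twice, and those of $A$ at most $k\le2k$ times. This proves the claim.

Moreover, $D_\ell$ has degree at most two in each $z_i$ and vanishes when $z_\ell=0$. Hence

$$D_\ell(z_1,\dots,z_\ell)=\sum_{1\le|\alpha|\le2\ell}z^\alpha\,c_\alpha\cdot J .$$

By the derivative count, A($r$) gives polynomial bounds for the functions $c_\alpha$. If $\iota=1$, it also gives polynomial bounds for $\nabla c_\alpha$.

**Step 4: moving the derivatives to the endpoint.** For a smooth map $\Psi$, the chain rule reads

$$J(u\circ\Psi)=\mathcal C[\Psi]\,(Ju)\circ\Psi.$$

The matrix $\mathcal C[\Psi]$ is a fixed polynomial in the derivatives of $\Psi$ of orders $1,\dots,\ell$. It is the identity matrix when $\Psi$ is the identity. Put

$$K_t^\alpha=\mathcal C[X_{t,\delta_j}](X_t)^{\mathsf T}c_\alpha(X_t).$$

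Differentiating under the expectation and using the flow property, we get

$$\Phi_t^\eta(c_\alpha\cdot J)=E_{j,x}[M_t^\eta K_t^\alpha\cdot Ju(X_{\delta_j})].$$

Insert this into (11) and use (9). We obtain (7) and (8) with $\theta=(\eta,\alpha,v)$, $\zeta_\theta=z^\alpha$, $K_\theta=K^\alpha_{\delta_jv_1}$ and $K_\theta'=K_0^\alpha$.

By (6), $K_t^\alpha$ is bounded in every $L^p$, and $\|K_t^\alpha-c_\alpha(X_t)\|_p\le C\delta_j^{1/2}$. If $\iota=1$, the increments of $c_\alpha(X_t)$ within the step are also $O(\delta_j^{1/2})$ in $L^p$. This proves property 3. ∎

**Centering.** For fixed $u$ and $x$, integrate (7) over $Y$. Since $E_Y(Z_j-W_j)=0$, we get $E_{j,x}[(E_YS_j)\cdot Ju(X_{t_{j+1}})]=0$. As $L_j$ is a constant under $E_{j,x}$, identity (7) also holds, for all $x,y,u$, with $S_j$ replaced by

$$\widetilde S_j=S_j-L_jE_YS_j .$$

This vector satisfies $E_Y\widetilde S_j=0$.

**The global error.** For fixed $y$, put

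$$\xi_j(x)=\int_{t_{j+1}}^T\hat h(X_{t_{j+1},v}(x))\cdot d\hat y_v,\qquad u_j(x)=E_X\big[\varphi(X_{t_{j+1},T}(x))e^{\xi_j(x)}\big].$$

The pair $(X,\int\hat y\cdot d\hat h(X))$ solves an SDE whose coefficients have bounded spatial derivatives of all positive orders. Also, $e^{\xi_j(x)}$ has moments bounded in $x$. Hence $u_j\in C_P^\infty$, and we may differentiate under the expectation. This gives

$$Ju_j(X_{t_{j+1}})=E_X[Z_{>j}G_j\mid X_0,\ V_t,\ t\le t_{j+1}].$$

The components of $G_j$ are fixed polynomials in the quantities

$$\partial^\gamma[\varphi\circ X_{t_{j+1},T}]\quad\text{and}\quad\partial^\gamma\xi_j=\int_{t_{j+1}}^T\partial^\gamma[\hat h\circ X_{t_{j+1},v}]\cdot d\hat y_v,\qquad|\gamma|\le\ell, \tag{12}$$

evaluated at $X_{t_{j+1}}$. So $G_j$ depends on $Y$ only through its increments after $t_{j+1}$.

Given the signal, the integrals in (12) are Gaussian under both $\mathbb Q$ and $\mathbb P$. By (6), their conditional means and variances have bounded moments of every order. Thus

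$$\|G_j\|_{L^p(\mathbb Q)}+\|G_j\|_{L^p(\mathbb P)}\le C. \tag{13}$$

Write $e(\varphi)=\rho(\varphi)-\rho^\tau(\varphi)$. We have $Z-\widehat W=\sum_j\widehat W_{<j}(Z_j-\widehat W_j)Z_{>j}$. For fixed $y$, apply the Markov property and (7) with $u=u_j$. The result is

$$e(\varphi)=E_X\sum_j\widehat W_{<j}\,(S_j\cdot G_j)\,Z_{>j}+E_X\mathcal R, \tag{14}$$

where

$$\mathcal R=\sum_j\widehat W_{<j}(W_j-\widehat W_j)Z_{>j}\,\varphi(X_T).$$

The same identity holds with $\widetilde S_j$ in place of $S_j$.

## 6. Proof of Theorem 1

We use the following inequality [12, Proposition 2.1]. If $p\ge2$, $\xi,\xi'\in L^p$ and $E[\xi'\mid\xi]=0$, then

$$\|\xi+\xi'\|_p^2\le\|\xi\|_p^2+(p-1)\|\xi'\|_p^2. \tag{15}$$

We may assume $p\ge2$. In Sections 6.1–6.3 the data are smooth.

### 6.1 Summing the local errors

We treat two cases together.

- For part (a), let $b=h(X)$ and $\Omega_*=\bigcap_j\Omega_j$.
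- For part (b), let $b=0$ and let $\Omega_*$ be the whole space.

Put $B_j=\mathcal E_j(b)$ and $[\cdot]_p=[\cdot]_{p,b}$. In this subsection, $\|\cdot\|_p$ refers to $\mathbb P$ in the first case and to $\mathbb Q$ in the second. In both cases, on $\Omega_*$ we have $|h(X_s)-b(t)|\le C$ for all $s,t\in I_j$. So (4) applies there to $\mathcal E_j(g_\theta)$, $L_j$ and $\widehat W_j$.

By (5), $\|\zeta_\theta\|_p\le C\delta_j^{1/2}$. When $\iota=1$, write

$$\mathcal E_j(g_\theta)K_\theta-L_jK'_\theta=(\mathcal E_j(g_\theta)-L_j)K_\theta+L_j(K_\theta-K'_\theta).$$

Then (4), (8) and Hölder's inequality give, for either value of $\iota$,

$$\|\mathbf 1_{\Omega_*}S_j/B_j\|_p\le C\delta_j^{\ell+1/2+\iota/2}=C\delta_j^{r+1/2}.$$

Also $|E_YS_j|\le[S_j/B_j]_p$, and $[L_j/B_j]_p\le C$ on $\Omega_*$. Hence

$$\|\mathbf 1_{\Omega_*}\widetilde S_j/B_j\|_p\le C\delta_j^{r+1/2}. \tag{16}$$

Let $\widetilde G_j=G_jZ_{>j}/B_{>j}$. Then $\|\widetilde G_j\|_p\le C$ by (13), because the extra factor equals one in the first case and has bounded moments in the second.

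Put $U_j=\widehat W_j/B_j$, and define backwards

$$F_n=0,\qquad F_j=U_jF_{j+1}+(\widetilde S_j/B_j)\cdot\widetilde G_j .$$

The centered form of (14) becomes

$$e(\varphi)=E_X[\mathcal E_{[0,T]}(b)F_0]+E_X\mathcal R. \tag{17}$$

Fix a signal in $\Omega_*$. Under the tilted law of $Y$, the pair $(U_j,\widetilde S_j/B_j)$ has mean $(\bar w_j,0)$. It depends only on the increments of $Y$ in $I_j$, so it is independent of $(F_{j+1},\widetilde G_j)$. By (4) and Lemma 6(1), $[U_j-\bar w_j]_p\le C\delta_j^{1/2}$. Applying (15) with $\xi=\bar w_jF_{j+1}$ and $\xi'=F_j-\xi$ gives

$$[F_j]_p^2\le(1+C\delta_j)[F_{j+1}]_p^2+C[\widetilde S_j/B_j]_p^2\,[\widetilde G_j]_p^2 .$$

Iterate this inequality, and then take the $L^{p/2}$ norm over the signal. By Hölder's inequality and (16),

$$\|\mathbf 1_{\Omega_*}F_0\|_p^2\le C\sum_j\|\mathbf 1_{\Omega_*}\widetilde S_j/B_j\|_{2p}^2\,\|\widetilde G_j\|_{2p}^2\le C\sum_j\delta_j^{2r+1}\le C\delta^{2r}. \tag{18}$$

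### 6.2 Part (b)

Lemma 6(3) and Hölder's inequality give $\|\mathcal R\|_{L^p(\mathbb Q)}\le C\delta^N$. Part (b) follows from (17), (18) and Jensen's inequality.

### 6.3 Part (a)

Split $e(\varphi)=e'+e''$, where $e'=E_X[\mathbf 1_{\Omega_*}ZF_0]$. Then $e'/\rho(1)=E_{\mathbb P}[\mathbf 1_{\Omega_*}F_0\mid Y]$. So (18) gives

$$\|e'/\rho(1)\|_{L^p(\mathbb P)}\le C\delta^r. \tag{19}$$

We estimate $e''$ in $L^1(\mathbb Q)$. By Lemma 6(1), $E_Y\widehat W_{<j}\le C$ for every signal. Independence of the increments of $Y$ gives

$$E_Y|e''|\le C\sum_jE_X\Big[\mathbf 1_{\Omega_*^c}\,E_Y|\widetilde S_j|\;E_Y(Z_{>j}|G_j|)\Big]+C\sum_jE_X\Big[|\varphi(X_T)|\,E_Y|W_j-\widehat W_j|\Big].$$

Tilting by $\mathcal E_j(g_\theta)$ or by $L_j$ gives $Y$ a drift bounded by $\sup_t|h(X_t)|$. So (8) implies, for every signal,

$$E_Y|\widetilde S_j|\le2E_Y|S_j|\le C\delta_j^\ell\Big(1+\sup_t|h(X_t)|\Big)^{2\ell}\int(|K_\theta|+|K'_\theta|)\,|\nu|(d\theta).$$

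The right side is $O(\delta_j)$ in every $L^p$. The factor $E_Y(Z_{>j}|G_j|)$ is the $\mathbb P$-conditional expectation of $|G_j|$ given the signal. It has bounded moments by (13). Hölder's inequality, (5) and Lemma 6(2) now yield

$$E_{\mathbb P}|e''/\rho(1)|=E_{\mathbb Q}|e''|\le C\delta^N. \tag{20}$$

Estimates (19) and (20) prove the first claim of (a).

Put $\beta(\varphi)=1\wedge(|e(\varphi)|/\rho(1))$. Using $(1\wedge x)^p\le x$ and taking $N\ge rp$, we also get $\|\beta(\varphi)\|_{L^p(\mathbb P)}\le C\delta^r$. The same holds for the test function $1$. Next,

$$\pi(\varphi)-\pi^\tau(\varphi)=\frac{e(\varphi)-\pi(\varphi)e(1)}{\rho^\tau(1)}. \tag{21}$$

If $\beta(1)\le\frac12$, then $\rho^\tau(1)\ge\rho(1)/2$. Otherwise $2\beta(1)>1$. In either case,

$$1\wedge|\pi(\varphi)-\pi^\tau(\varphi)|\le2\beta(\varphi)+2(1+|\pi(\varphi)|)\beta(1).$$

Since $\pi(\varphi)$ has all moments under $\mathbb P$, Hölder's inequality completes (a).

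### 6.4 Part (c)

By Section 4.2, part (a) holds for the original data, to which we now return. We have $|x|\le(1\wedge|x|)(1+|x|)$. By (a) and Hölder's inequality, it therefore suffices to show

$$\sup_\tau\|\pi^\tau(|\varphi|)\|_{L^p(\mathbb P)}<\infty\quad\text{for every }p. \tag{22}$$

This is clear for bounded $\varphi$.

For bounded $h$, Jensen's inequality gives $\pi^\tau(|\varphi|)\le\rho^\tau(|\varphi|)\,E_X[\widehat W^{-1}]$. Then (22) follows from Lemma 6(3) and the fact that $Z\in L^2(\mathbb Q)$.

Finally, suppose $E_X\exp(|X_T|^\kappa)<\infty$. Let $\chi_j=o_j\sum_a|\hat H'_a-\hat H'_{a-1}|$. Each of the two factors is $O(\delta_j^{1/2})$ in every $L^p(\mathbb P)$, so $\|\chi_j\|_{L^p(\mathbb P)}\le C\delta_j$. By (3), $W'_j/L_j\ge1-C\chi_j$ when $\chi_j\le1$. Together with $\widehat W_j\ge L_j/2$, this shows that $\log(L_j/\widehat W_j)\le C\chi_j$ always.

The variables $\log Z$ and $\sum_j\log L_j$ are bounded in every $L^p(\mathbb P)$. Hence so is the positive part of $\log(Z/\widehat W)$. Put

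$$\Theta=\rho^\tau(1)/\rho(1)=E_{\mathbb P}[\widehat W/Z\mid Y].$$

Jensen's inequality gives $-\log\Theta\le E_{\mathbb P}[\log^+(Z/\widehat W)\mid Y]$. Therefore $\mathbb P(\Theta<e^{-\lambda})\le C\lambda^{-N}$ for $\lambda>0$. By Lemma 6(1),

$$E_{\mathbb P}\,\pi^\tau(|x|>R)\le C\lambda^{-N}+e^\lambda E_{\mathbb Q}\,\rho^\tau(|x|>R)\le C\lambda^{-N}+Ce^{\lambda-R^\kappa}.$$

Take $\lambda=R^\kappa/2$. The bound then decays faster than every power of $R$, uniformly in $\tau$. So $E_{\mathbb P}\pi^\tau(|x|^k)\le C$ for every $k$, and Jensen's inequality gives (22). ∎

## 7. Proof of Theorem 3

Here $y$ is fixed, norms are taken over the signal, and constants may depend on $R$. Under the hypotheses, $\hat h(X)$ is a bounded Itô process with bounded coefficients. Hence $Z^{\pm1}$ and $Z_{>j}$ are bounded in every $L^p$.

**Stability.** On step $j$, let $\Delta_a=\hat H_a-\hat H_{a-1}$ and $d_j=\sum_a|\Delta_a|$. Write $E_j$ for conditional expectation given the signal up to $t_j$. Then

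$$|E_j\Delta_a|\le C\delta_j,\qquad E_jd_j^k\le C\delta_j^{k/2}\quad(k\ge1). \tag{23}$$

Define

$$\Lambda_j(y)=\widehat W_j\exp\big(\hat h(X_{t_j})\cdot\hat y_{t_j}-\hat h(X_{t_{j+1}})\cdot\hat y_{t_{j+1}}\big),\qquad \lambda_j(y)=-\sum_a\Delta_a\cdot\int\hat y_{t_j+\delta_js_a}\,\mu(ds).$$

By (3), there is $c=c(R)>0$ such that both safeguards are inactive when $d_j\le c$. In that case

$$\Lambda_j(y)=\int\exp\Big(-\sum_a\Delta_a\cdot\hat y_{t_j+\delta_js_a}\Big)\mu(ds).$$

Put $\varepsilon_j=\log\Lambda_j-\lambda_j$. Taylor's formula, applied to $\log\Lambda_j$ and to its derivative in $y$, gives

$$|\varepsilon_j(y)|\le Cd_j^2,\qquad|\varepsilon_j(y)-\varepsilon_j(y')|\le Cd_j^2\|y-y'\|_\infty . \tag{24}$$

These bounds also hold when $d_j>c$. Indeed, $h$ is bounded and $\widehat W_j\ge L_j/2$, so $\log\Lambda_j$ and $\lambda_j$ are uniformly bounded and uniformly Lipschitz on the ball of radius $R$.

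For each real $p$, it follows that $\Lambda_j^p\le1+p\lambda_j+Cd_j^2$. So $E_j\Lambda_j^p\le1+C\delta_j$ by (23). Since

$$\widehat W_{<k}=e^{\hat h(X_{t_k})\cdot\hat y_{t_k}}\prod_{j<k}\Lambda_j,$$

we conclude that

$$E_X\widehat W_{<k}^{\,p}\le C\qquad\text{for each real }p\text{ and all }k\le n. \tag{25}$$

In particular, $\rho_y^\tau(1)\ge1/C$ by Jensen's inequality.

**The Lipschitz bound.** By (23), the variables $\lambda_j(y)-\lambda_j(y')$ have conditional means at most $C\delta_j\|y-y'\|_\infty$ in modulus. Their conditional variances are at most $C\delta_j\|y-y'\|_\infty^2$. Orthogonality of martingale differences and (24) give

$$\|\log\widehat W(y)-\log\widehat W(y')\|_2\le C\|y-y'\|_\infty.$$

Using $|e^a-e^b|\le(e^a+e^b)|a-b|$ and (25), we get $E_X|\widehat W(y)-\widehat W(y')|\le C\|y-y'\|_\infty$. Since $\rho^\tau_y(1)\ge1/C$, the total variation bound follows.

**The rate.** By Section 4.2 we may take smooth data and use (14).

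Integrate by parts in (12). Besides boundary terms, this produces integrals of $\hat y$ against $\partial^\gamma[(A\hat h)\circ X]\,dv$ and $\partial^\gamma[(\nabla\hat h\,\sigma)\circ X]\,dV$. They involve at most $\ell+2\le2r$ derivatives of $h$ and $\ell\le2r-2$ derivatives of $f,\sigma$. Hence $\|G_j\|_p\le C$ by (6).

By (9), $\mathcal E_j(g_\theta)-L_j=L_j(M_t^\eta-1)$, which is $O(\delta_j^{1/2})$ in every $L^p$. Also $|\zeta_\theta|\le Co_j$. Therefore (8) gives $\|S_j\|_p\le C\delta_j^r\,o_j$.

Finally, $W_j$ and $\widehat W_j$ are both $1+O(o_j)$, and they agree when $d_j\le c$. By (23), $\|W_j-\widehat W_j\|_p\le C\delta_j^No_j$. Now (14), (25) and Hölder's inequality yield

$$|e(\varphi)|\le C\sum_j\delta_j^r\,o_j\le C\delta^{r-1}(\delta+\omega_y(\delta)).$$

The same bound holds for $e(1)$. Since $|\pi_y(\varphi)|\le C$ and $\rho^\tau_y(1)\ge1/C$, identity (21) finishes the proof. ∎

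## 8. Proof of Proposition 4

Let $\varepsilon$ denote the supremum in the statement. We may assume $\varepsilon\le\frac12$. Here $\rho(1)=\mathcal E_{[0,1]}(h)$ has mean one, and its first Wiener chaos kernel is $h$.

The factors $\psi_j$ are independent, and their product is a nonzero element of $L^2$. So each factor is in $L^2$. Let $a_j$ be its mean and $k_j$ its first chaos kernel. Then $a=\prod_j a_j$ satisfies $|a-1|\le\varepsilon$. The first chaos kernel of the product is $ak^h$, where $k^h=k_j/a_j$ on $I_j$. Projection onto the first chaos gives $\|h-ak^h\|_{L^2[0,1]}\le\varepsilon$. Consequently, with $e_j(h)=\|h-k^h\|^2_{L^2(I_j)}$,

$$\sum_je_j(h)\le C\varepsilon^2\qquad(h\in\mathcal K). \tag{26}$$

Let $\Pi_j(t)=\prod_{i=0}^q(t-t_{j,i})$. Its coefficients are at most $2^{q+1}$ in modulus. It is monic of degree $q+1$, so scaling gives $\|\Pi_j\|_{L^2(I_j)}^2\ge cn^{-2q-3}$.

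If the coefficients of $h$ lie in $[-1,1]$, then $h$ and $h+\Pi_j$ both belong to $\mathcal K$. They agree at the nodes of $I_j$, so $k^h=k^{h+\Pi_j}$ on $I_j$. Therefore

$$e_j(h)+e_j(h+\Pi_j)\ge\tfrac12\|\Pi_j\|^2_{L^2(I_j)}\ge\tfrac c2\,n^{-2q-3}.$$

Integrate over the coefficients of $h$ in $[-1,1]^{q+2}$. By translation invariance of Lebesgue measure, $\int_{\mathcal K}e_j(h)\,dh\ge c'n^{-2q-3}$. Summing over $j$ and using (26) gives $\varepsilon^2\ge c''n^{-2q-2}$. ∎
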